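\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prin}[thm]{Principle}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dg}[1]{\mathbf{#1}}

\title{On a principle of Barmpalias, Day and Lewis-Pye concerning typical Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Barmpalias, Day and Lewis-Pye \cite{bdl} made a systematic study of the order-theoretic properties of Turing degrees which are typical in the sense of measure or of category. Their results led them to a principle about the degrees lying below a typical one. We show that the measure-theoretic half of this principle fails for a simple property, and that the same property distinguishes the degrees below a random degree from the degrees below a generic degree.

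We write $\leq_T$ for Turing reducibility, $\mu$ for Lebesgue measure on $2^{\omega}$ and $\mathcal{D}(\leq \dg{x})$ for the partial order of the degrees below $\dg{x}$. A set is \textbf{2-random} if it is Martin-L\"of random relative to $0'$. It is \textbf{$n$-generic} if, for each $\Sigma^0_n$ set of strings, it has an initial segment which either lies in that set or has no extension in it. A degree has one of these properties if one of its members does.

Kurtz \cite{kurtz} and Kautz \cite{kautz} showed that every 2-random degree bounds a 1-generic degree. Like many facts about 2-random degrees, this one is inherited by the nonzero degrees below them.

\begin{thm}[Barmpalias, Day, Lewis-Pye]
\label{thm:bdl}
Every nonzero degree bounded by a 2-random degree bounds a 1-generic degree, has the join property, is the join of a minimal pair and has a strong minimal cover.
\end{thm}

On the basis of such results they proposed the following heuristic, in which ``highly'' means at least 2-random or 2-generic \cite[Section 1.1]{bdl}.

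\begin{prin}[Barmpalias, Day, Lewis-Pye]
\label{prin}
A property shared by all highly random (generic) degrees can be expected to hold of every nonzero degree below a highly random (generic) degree.
\end{prin}

The principle is informal, and it is of interest for natural order-theoretic properties rather than for properties such as randomness itself. Its authors support the random case with a general method for transferring proofs to the degrees below a 2-random, and they report that every known example conforms to it \cite[Section 4]{bdl}.

This leaves two problems. Is there a natural order-theoretic counterexample to Principle \ref{prin}? And is there a natural property of $\mathcal{D}(\leq \dg{x})$ which depends on whether $\dg{x}$ is random or generic? The cupping property holds for 2-generic degrees \cite{joc} and fails for 2-random degrees \cite{bdl}, but it refers to the degrees above $\dg{x}$. Theories of lower cones can also be compared by coding models of arithmetic (see \cite{bdl,gm}), but the resulting sentences are long and have no direct order-theoretic meaning. One property answers both questions.

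\begin{defn}
A \textbf{hereditary splitting} of a degree $\dg{x}$ is a pair of nonzero degrees $\dg{c}_0, \dg{c}_1 < \dg{x}$ such that $\dg{d}_0 \vee \dg{d}_1 = \dg{x}$ for all nonzero $\dg{d}_0 \leq \dg{c}_0$ and $\dg{d}_1 \leq \dg{c}_1$.
\end{defn}

Having a hereditary splitting is a strong form of being the join of a minimal pair. It is expressed in $\mathcal{D}(\leq \dg{x})$ by the two-quantifier sentence
\[
\exists c_0,c_1,z,t \; \forall d_0,d_1,y_0,y_1,b,w \;
\Big[ \bigwedge_{i<2} z < c_i < t \; \wedge \;
\Big( \bigwedge_{i<2} ( y_i < d_i \leq c_i \wedge d_i \leq b ) \rightarrow w \leq b \Big) \Big].
\]

\begin{thm}
\label{thm:main}
\mbox{}
\begin{enumerate}
\item Every 2-random degree has a hereditary splitting.
\item No degree bounded by a 2-generic degree has a hereditary splitting.
\item Almost every degree bounds a 1-generic degree $\dg{a}$ such that no degree $\leq \dg{a}$ has a hereditary splitting.
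\end{enumerate}
\end{thm}

By the first and third parts, Principle \ref{prin} fails for this property however much randomness is demanded. By the first and second, the lower cone of a 2-random degree and the lower cone of a 2-generic degree always have different $\exists\forall$ theories. Two quantifiers are the fewest possible in both statements. Each nonzero degree involved bounds a 1-generic degree, so every finite partial order embeds below it, and hence all of these lower cones satisfy the same existential sentences. We do not decide whether the third part holds for every 2-random degree, or whether the generic half of the principle has a natural counterexample.

Our starting point is the technique used by Binns, Kjos-Hanssen, Lerman and Solomon \cite[Section 2]{bkls}, following Martin, to build a high c.e.~set which is not almost everywhere dominating. A functional is suspended on a set of small measure while a $\Sigma^0_1$ event is awaited. If the event occurs, the suspended oracles take advantage of it, and if it does not, only that small set is lost. Other forms of this technique appear in \cite{kurtz,kautz,bdl,rs}. Here the suspended oracles are used to act on two reductions at once.

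In Section \ref{sec:random}, they send messages through both reductions, and the main work is to prevent the reductions from forging these messages. This proves the first part of Theorem \ref{thm:main}. In Section \ref{sec:generic}, we show that any two noncomputable sets below a 2-generic compute mutually 1-generic sets, which gives the second part. In Section \ref{sec:below}, we use suspended oracles to produce a set with this same property below almost every set, which gives the third.

For background we refer to Downey and Hirschfeldt \cite{dh}. We write $\sigma \sqsubseteq \tau$ if $\sigma$ is an initial segment of $\tau$, and we order pairs of strings coordinatewise. For a string $\sigma$ or a set of strings $T$, $[\sigma]$ and $[T]$ are the open sets they generate. We write $\mu(\sigma)$ for $2^{-|\sigma|}$ and $\mu(U \mid \sigma)$ for $\mu(U \cap [\sigma])/\mu(\sigma)$. A Turing functional is given by a computable monotone map $\Gamma$ on binary strings, with $\Gamma(Y) = \bigcup_n \Gamma(Y \restrict n)$, and $\Phi_e$ is an effective list of these maps. The index $i$ always ranges over $\{0,1\}$. We use the following theorem several times.

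\begin{thm}[de Leeuw, Moore, Shannon, Shapiro \cite{dl}; Sacks \cite{sacks}]
\label{thm:sacks}
If $D$ is not computable, then $\{ Y \mid D \leq_T Y \}$ has measure $0$.
\end{thm}

The constructions in Sections \ref{sec:random} and \ref{sec:below} have a \textbf{global part}, which uses no oracle, and a procedure with oracle $X$, called the \textbf{run} on $X$. The run reads $X$ from left to right, and \textbf{fresh bits} are the next unread ones. It tosses a coin which shows heads with probability $2^{-a}$ by reading $a$ fresh bits. Only a computably bounded number of bits is read at each stage. Hence at any point $2^{\omega}$ is effectively partitioned into finitely many cylinders $[\xi]$, on each of which the run has read exactly $\xi$ and has behaved in the same way. The global part can therefore compute the measure of any event concerning earlier stages.

\section{Random degrees}
\label{sec:random}

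The goal of this section is the following theorem.

\begin{thm}
\label{thm:random}
If $X$ is 2-random, then there are 2-random sets $C_0, C_1 \leq_T X$ such that $D_0 \oplus D_1 \equiv_T X$ whenever $D_0 \leq_T C_0$ and $D_1 \leq_T C_1$ are noncomputable.
\end{thm}

The run on $X$ builds initial segments $\sigma_0$ and $\sigma_1$ of $C_0$ and $C_1$. For each triple $q = \la e_0,e_1,n \ra$ there is a requirement to deliver the message $X \restrict n$ to a decoder which sees only $D_0 = \Phi_{e_0}(C_0)$ and $D_1 = \Phi_{e_1}(C_1)$. If the $D_i$ are noncomputable, we expect $\Phi_{e_i}$ to take many different values on the extensions of $\sigma_i$. A small fraction of the runs \emph{hold} until enough of these values have appeared. The values are then hashed to uniformly distributed symbols, and a holding run can extend $\sigma_0$ and $\sigma_1$ so that the sum of the two symbols is the message. After boundedly many such \emph{rounds}, most runs have delivered it.

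The decoder does not know which round was used by $X$, so it needs a test. The difficulty is that $\Phi_{e_0}$ and $\Phi_{e_1}$ may converge only after the hash functions have been chosen, and may then imitate a message. To prevent this, each message leaves a key $a_0$ in $D_0$ and a key $a_1$ in $D_1$. The next message is accepted only if it carries field elements $u_0$ and $u_1$ with $u_0 + u_1 = a_0a_1$. Independent functionals can rarely produce such a pair. Of course, $C_0$ and $C_1$ are not independent, because other requirements also send messages. We overcome the finitely many requirements of higher priority by making the field large. Those of lower priority correlate $C_0$ and $C_1$ only with a small probability $\rho$ each time they act, and we will see that their combined effect is at most $\rho$, however many of them there are.

These ingredients come from outside computability theory. The equation $u_0 + u_1 = a_0a_1$ is the finite field version \cite{bm,bs} of the correlation of Popescu and Rohrlich \cite{pr}, and the use of one-time keys follows Wegman and Carter \cite{wc}. The estimate for lower priority requirements is a martingale form of the tensorization of maximal correlation \cite{wit,bg}. We prove everything that we need, beginning with a known bound.

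\begin{lem}
\label{lem:chsh}
Let $F$ be a finite field, and let $(a_0,u_0)$ and $(a_1,u_1)$ be independent random elements of $F^2$ such that each $a_i$ is uniformly distributed. Then $u_0 + u_1 = a_0a_1$ with probability at most $\sqrt{2/|F|}$.
\end{lem}

\begin{proof}
Let $p$ be this probability and let $(a_1',u_1')$ be an independent copy of $(a_1,u_1)$. Conditioning on $(a_0,u_0)$ and applying the Cauchy--Schwarz inequality, we see that $u_0 + u_1 = a_0a_1$ and $u_0 + u_1' = a_0a_1'$ both hold with probability at least $p^2$. If both hold, then either $a_1 = a_1'$ or $a_0 = (u_1 - u_1')/(a_1 - a_1')$. Each alternative has probability at most $1/|F|$.
\end{proof}

\begin{defn}
A \textbf{hash} with values in a finite set $H$ is a function $h$ from a finite prefix-free set of strings to $H$. If a string or sequence $\delta$ extends a member of the domain, then $h(\delta)$ is the value at that member.

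Given a functional $\Gamma$, a string $\sigma$ and $L \geq |\sigma|$, consider for each $v \in H$ the class of strings $\tau \sqsupseteq \sigma$ of length $L$ with $h(\Gamma(\tau)) = v$. Let $b$ be the least size of these classes. The \textbf{balanced set} $V(\Gamma,h,\sigma,L)$ consists of the lexicographically first $b$ members of each class, and
\[
\theta(\Gamma,h,\sigma,L) = |V(\Gamma,h,\sigma,L)| \cdot 2^{|\sigma| - L}.
\]
The \textbf{coordinates} of a member of the balanced set are its value $v$ and its rank $j < b$ in its class.
\end{defn}

Thus the coordinates identify the balanced set with $H \times \{0,\ldots,b-1\}$. Let $\nu_{\Gamma}(\delta) = \mu(\{ Y \mid \delta \sqsubseteq \Gamma(Y) \})$, and for rational $\beta > 0$ let
\[
T(\Gamma,\beta) = \{ \sigma \mid \nu_{\Gamma}(\Gamma(\sigma)) < \beta \}.
\]
This set is uniformly c.e.~in $0'$. By Theorem \ref{thm:sacks}, if $\Gamma(Y)$ is total and noncomputable, then $Y \in [T(\Gamma,\beta)]$ for every $\beta$.

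\begin{lem}
\label{lem:hash}
Let $S$ be a finite nonempty set of strings of length at most $m$, let $\eta > 0$ and let $0 < \beta < \eta^2/(2^{m+2}|S||H|^3)$. For every $\Gamma$ there is a hash $h$ with values in $H$ such that
\[
\theta(\Gamma,h,\sigma,L) \geq \mu([T(\Gamma,\beta)] \mid \sigma) - \eta
\]
for all $\sigma \in S$ and all sufficiently large $L$.
\end{lem}

\begin{proof}
Write $t(\sigma) = \mu([T(\Gamma,\beta)] \mid \sigma)$. Let $P$ be the set of minimal strings $\delta$ with $\nu_{\Gamma}(\delta) < \beta$. For $\delta \in P$, let $w_L(\sigma,\delta)$ be the fraction of the length $L$ extensions $\tau$ of $\sigma$ for which $\delta \sqsubseteq \Gamma(\tau)$. This fraction is nondecreasing in $L$ and is at most $2^m\beta$, and its limits sum over $P$ to $t(\sigma)$. Choose a finite $P' \subseteq P$ and $L \geq m$ such that $\sum_{\delta \in P'} w_L(\sigma,\delta) \geq t(\sigma) - \eta/2$ for every $\sigma \in S$.

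Choose $h : P' \rightarrow H$ uniformly at random. For fixed $\sigma$ and $v$, the sum of $w_L(\sigma,\delta)$ over those $\delta$ with $h(\delta) = v$ has mean at least $(t(\sigma) - \eta/2)/|H|$ and variance at most $2^m\beta$. By Chebyshev's inequality, it is less than $(t(\sigma) - \eta)/|H|$ with probability at most $2^{m+2}\beta|H|^2/\eta^2 < 1/(|S||H|)$. So some $h$ avoids all of these events. This $h$ works for $L$, and hence for all larger lengths.
\end{proof}

We now fix the parameters. The construction depends uniformly on a number $k$, which will be chosen at the end. For $q = \la e_0,e_1,n \ra$, let $q^+ = \la e_0,e_1,n+1 \ra$ and, if $n > 0$, let $q^- = \la e_0,e_1,n-1 \ra$. We number the triples so that $q < q^+$. Set $\rho_0 = 1/2$ and define by recursion
\[
\epsilon_q = 2^{-k-q-4}, \qquad N_q = \frac{2}{\rho_q \epsilon_q^3}, \qquad
\Lambda_q = \prod_{q' < q} |M_{q'}|, \qquad \rho_{q+1} = \frac{\epsilon_q}{\Lambda_q N_q}.
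\]
Here $F_q$ is the field with $2/\rho_{q+1}^2$ elements, and $M_q$ is the additive group $F_q \times \{0,1\}^n$, with bitwise addition in the second factor. All of these numbers are powers of $2$, and the $\rho_q$ decrease. The hashes for $q$ take values in $H_q = M_q \times F_{q^+}$. We call the components of such a value in $F_q$, $\{0,1\}^n$ and $F_{q^+}$ its \textbf{check}, \textbf{share} and \textbf{key}.

Each $q$ has a sequence of rounds. The first is open from the start, and when one closes the next opens. A run which is not holding is \textbf{eligible} for $q = \la e_0,e_1,n \ra$ if
\begin{enumerate}
\item it has not received $q$, and it has received $q^-$ if $n > 0$;
\item it has read at least $n$ bits of $X$;
\item it has not tossed for the open round of $q$; and
\item $|\Phi_{e_i}(\sigma_i)| \geq t$ for both $i$, where $t$ is the stage at which the previous round of $q$ closed ($t = 0$ if there is none).
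\end{enumerate}
The terms ``received'' and ``tossed'' are defined in the construction, which we now give. Fix a computable sequence $q(s)$ which takes every value infinitely often. At stage $0$, both $\sigma_i$ are empty.

At stage $s > 0$, the global part considers $q = q(s) = \la e_0,e_1,n \ra$. It looks for hashes $h_0,h_1$ with values in $H_q$, whose domains consist of strings of length at most $s$, such that
\begin{equation}
\label{eq:close}
\sum_{\xi} \mu(\xi) \, \theta(\Phi_{e_0},h_0,\sigma_0(\xi),s) \, \theta(\Phi_{e_1},h_1,\sigma_1(\xi),s) \geq \epsilon_q^3/2.
\end{equation}
The sum is over the cylinders $[\xi]$ on which the run is holding for $q$, and $\sigma_i(\xi)$ is the current string there. If there is such a pair, the open round of $q$ \textbf{closes}, and the first such pair becomes the pair of hashes of that round. Each run then makes one of three moves.
\begin{enumerate}
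\item[(a)] A run which is holding for a round that is still open does nothing.
\item[(b)] A run which is not holding looks for the least $q' \leq s$ for which it is eligible. If there is one, it \textbf{tosses} for the open round of $q'$, using a coin with probability $\epsilon_{q'}$ of heads. On heads, it begins to \textbf{hold} for that round. On tails, or if there is no such $q'$, it appends one fresh bit to each $\sigma_i$.
\item[(c)] A run which is holding for the round of $q$ that has just closed stops holding and makes a \textbf{coupled extension}, as follows.
\end{enumerate}
Let $V_i = V(\Phi_{e_i},h_i,\sigma_i,s)$. The run uses fresh bits to choose independent, uniformly distributed strings $\tau_i \sqsupseteq \sigma_i$ of length $s$, and to toss a coin with probability $\rho_q$ of heads. If this coin shows heads and $\tau_i \in V_i$ for both $i$, then the run \textbf{receives} $q$. In that case its \textbf{target} is
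\[
c = (a_0a_1, X \restrict n) \in M_q,
\]
where $a_0,a_1 \in F_q$ are the keys it recorded on receiving $q^-$ (both are $0$ if $n = 0$). Let $(m_i,a_i',j_i)$ be the coordinates of $\tau_i$, with $m_i \in M_q$ and $a_i' \in F_{q^+}$. The run replaces $\tau_0$ by the member of $V_0$ with coordinates $(c - m_1,a_0',j_0)$, and it records the keys $a_0',a_1'$. Finally, whether or not it has received $q$, it sets $\sigma_i = \tau_i$.

This ends the construction. Let $\sigma_{i,s}$ be the value of $\sigma_i$ after stage $s$, and let $C_i = \bigcup_s \sigma_{i,s}$. If the run never holds forever, then each $C_i$ is infinite and computable from $X$.

\begin{lem}
\label{lem:rounds}
At most $N_q$ rounds of $q$ close.
\end{lem}

\begin{proof}
By \eqref{eq:close}, each time a round closes, a set of runs of measure at least $\rho_q\epsilon_q^3/2$ receives $q$. No run receives $q$ twice.
\end{proof}

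\begin{lem}
\label{lem:uniform}
Condition on the history of a run before a coupled extension and on the result of the coin used in it. Then each new string is a uniformly distributed length $s$ extension of the old one.

If the target is replaced by an independent, uniformly distributed element of $M_q$, then the two new strings are also independent. In that case, given that $q$ is received, they are uniformly distributed on $V_0 \times V_1$.
\end{lem}

\begin{proof}
No replacement is made unless $q$ is received. Given that $q$ is received, the six coordinates $m_i,a_i',j_i$ are independent and uniformly distributed. The target is determined by the earlier history, because $X \restrict n$ was read before the run began to hold. Hence $(c - m_1,a_0',j_0)$ is uniformly distributed on $V_0$, just as $\tau_0$ was. If instead $c$ is independent and uniformly distributed, then $c - m_1$ is also independent of the five coordinates other than $m_0$.
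\end{proof}

It follows that for any bounded Borel function $f$ on $2^{\omega}$, the averages of $f$ over $[\sigma_{i,s}]$ form a martingale with respect to the history of the run. We apply this to the characteristic function of $[T]$, for a set of strings $T$. If the run has read exactly $\xi$ at the end of some stage, then
\begin{equation}
\label{eq:dom}
\mu(\{ X \in [\xi] \mid \exists s \, (\sigma_{i,s} \text{ extends a member of } T) \}) \leq \mu(\xi) \, \mu([T] \mid \sigma_i(\xi)).
\end{equation}

By Lemma \ref{lem:rounds}, each $q$ has a \textbf{last round}, which stays open forever.

\begin{lem}
\label{lem:last}
Uniformly in $k$ and $q = \la e_0,e_1,n \ra$, there is a $\Sigma^{0,0'}_1$ class $\mathcal{L}_q$ of measure at most $3\epsilon_q$ which contains
\begin{enumerate}
\item every $X$ whose run holds forever for $q$, and
\item every $X$ whose run tosses for the last round of $q$ and for which both $\Phi_{e_i}(C_i)$ are total and noncomputable.
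\end{enumerate}
\end{lem}

\begin{proof}
Write $\epsilon = \epsilon_q$. The oracle $0'$ can identify the last round. Let $Z$ be the set of strings $\xi$ which some run has read just before tossing for this round. Then $Z$ is c.e.~and prefix-free. The runs which hold forever for $q$ are those which obtain heads at a member of $Z$. They form a class of measure at most $\epsilon$, which we put into $\mathcal{L}_q$. Using $0'$, find a finite $Z' \subseteq Z$ with $\mu([Z - Z']) \leq \epsilon$, and put $[Z - Z']$ into $\mathcal{L}_q$. If $Z'$ is empty, we are done.

Otherwise, choose $\beta$ as in Lemma \ref{lem:hash} for $H_q$, $\eta = \epsilon^2/4$ and the set $S$ of all $\sigma_i(\xi)$ with $\xi \in Z'$. Let $T_i = T(\Phi_{e_i},\beta)$ and $t_i(\xi) = \mu([T_i] \mid \sigma_i(\xi))$. We claim that
\[
\sum_{\xi \in Z'} \mu(\xi) \, t_0(\xi) \, t_1(\xi) \leq \epsilon^2.
\]
If not, take the hashes given by Lemma \ref{lem:hash}. At every large stage $s$ with $q(s) = q$, the runs which obtained heads at members of $Z'$ contribute at least
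\[
\epsilon \sum_{\xi \in Z'} \mu(\xi) \, \big( t_0(\xi) \, t_1(\xi) - 2\eta \big) \geq \epsilon^3/2
\]
to \eqref{eq:close}. The last round then closes, which is impossible.

Put into $\mathcal{L}_q$ every $X \in [Z']$ such that, at some stage, $\sigma_0 \in T_0$ and $\sigma_1 \in T_1$. This covers the remaining sets in (2). By \eqref{eq:dom}, the Cauchy--Schwarz inequality and the claim, the measure added is at most
\[
\sum_{\xi \in Z'} \mu(\xi) \min_i t_i(\xi) \leq \sum_{\xi \in Z'} \mu(\xi) \sqrt{t_0(\xi) \, t_1(\xi)} \leq \epsilon. \qedhere
\]
\end{proof}

We turn to forgeries. Let $q = \la e_0,e_1,n \ra$ with $n > 0$. A round of $q$ which closes with hashes $h_0,h_1$ \textbf{accepts} a pair $\delta_0,\delta_1$ with keys $a_0,a_1$ if both $h_i(\delta_i)$ are defined and the sum of their checks is $a_0a_1$. A run is \textbf{fooled} for $q$ if, at the end of some stage, it has received $q^-$ but not $q$, and some round of $q$ (closing at any time) accepts $\Phi_{e_0}(\sigma_0),\Phi_{e_1}(\sigma_1)$ with the keys recorded on receiving $q^-$. The class of $X$ whose runs are fooled for $q$ is $\Sigma^0_1$, uniformly in $k$ and $q$.

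\begin{lem}
\label{lem:fooled}
The runs which are fooled for $q$ have measure at most $2\epsilon_q$.
\end{lem}

\begin{proof}
Choose $\hat{c}_{q'} \in M_{q'}$ for $q' \leq q$ uniformly at random, independently of one another and of $X$. The \textbf{scrambled run} on $X$ follows the instructions for a run, with the closing stages and hashes of the actual construction, except that it uses $\hat{c}_{q'}$ as its target if it receives some $q' \leq q$.

Suppose the actual run on $X$ is fooled for $q$ at stage $s$. With probability at least $1/\Lambda_q$, we have that $\hat{c}_{q'}$ equals the actual target for each $q' < q$ received by stage $s$. As $q$ has not been received, the two runs then agree through stage $s$, and the scrambled run is fooled too. So the measure we want is at most $\Lambda_q$ times the probability that the scrambled run is fooled. Write $\rho = \rho_{q+1}$. Since $2\rho\Lambda_qN_q = 2\epsilon_q$, it is enough by Lemma \ref{lem:rounds} to show that any one round of $q$ fools the scrambled run with probability at most $2\rho$.

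Fix such a round, with hashes $h_0,h_1$. For $Y \in 2^{\omega}$, let $u_i(Y) \in F_q$ be the check of $h_i(\Phi_{e_i}(Y))$ if this is defined, and $0$ otherwise. From now on we consider only the scrambled run. Its history consists of the bits it has read and the targets it has used. Each $\hat{c}_{q'}$ is used at most once, so it is independent of the history at the time of its use, and Lemma \ref{lem:uniform} applies.

Condition on a history through stage $t$ in which $q^-$ is received at stage $t$, with keys $a_0,a_1$. Let $\{ \mathbf{1}_x \mid x \in F_q \}$ be an orthonormal basis of a real inner product space. For $s \geq t$, let $f_s$ be the average of $\mathbf{1}_{u_0(Y)}$ over $Y \in [\sigma_{0,s}]$, and let $g_s$ be the average of $\mathbf{1}_{a_0a_1 - u_1(Y)}$ over $Y \in [\sigma_{1,s}]$. These are martingales with values in the unit ball. We always have $f_s \cdot g_s \geq 0$, and once the round accepts we have $f_s \cdot g_s = 1$ forever.

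Let $\Delta f = f_{s+1} - f_s$ and $\Delta g = g_{s+1} - g_s$, and let $\mathbb{E}_s$ denote expectation given the history through stage $s$. We claim that
\begin{equation}
\label{eq:cov}
\mathbb{E}_s[\Delta f \cdot \Delta g] \leq \frac{\rho}{2} \, \mathbb{E}_s \big[ \|\Delta f\|^2 + \|\Delta g\|^2 \big].
\end{equation}
In moves (a) and (b), the strings are either unchanged or extended independently and uniformly, so the left side is $0$. By Lemma \ref{lem:uniform}, the same is true of a coupled extension for $q' \leq q$. In a coupled extension for $q' > q$, tails contributes $0$, and heads has probability $\rho_{q'} \leq \rho$. Given heads, we use $\Delta f \cdot \Delta g \leq (\|\Delta f\|^2 + \|\Delta g\|^2)/2$. By Lemma \ref{lem:uniform}, conditioning on heads changes neither the distribution of $\Delta f$ nor that of $\Delta g$. This proves \eqref{eq:cov}.

By \eqref{eq:cov} and the martingale property, $f_s \cdot g_s - \frac{\rho}{2}(\|f_s\|^2 + \|g_s\|^2)$ is a supermartingale. Therefore $\mathbb{E}_t[f_s \cdot g_s] \leq f_t \cdot g_t + \rho$ for every $s \geq t$. So the conditional probability that the round ever accepts is at most $f_t \cdot g_t + \rho$.

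Now condition only on the history through stage $t-1$ and on the event that $q^-$ is received at stage $t$. By Lemma \ref{lem:uniform}, $\sigma_{0,t}$ and $\sigma_{1,t}$ are independent and uniformly distributed on their balanced sets. Each key $a_i$ is a coordinate of $\sigma_{i,t}$, so it is uniformly distributed on $F_q$. Extend each $\sigma_{i,t}$ by independent fair bits to a sequence $Y_i$. The pairs $(a_i,u_i(Y_i))$ are independent, and the expected value of $f_t \cdot g_t$ is the probability that $u_0(Y_0) + u_1(Y_1) = a_0a_1$. By Lemma \ref{lem:chsh}, this is at most $\sqrt{2/|F_q|} = \rho$. Averaging over $t$ and the earlier history gives the bound $2\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
For the construction with parameter $k$, let $\mathcal{U}_k$ consist of all $X$ which lie in some $\mathcal{L}_q$ or whose run is fooled for some $q$. By Lemmas \ref{lem:last} and \ref{lem:fooled}, $\mu(\mathcal{U}_k) \leq \sum_q 5\epsilon_q < 2^{-k}$, so these classes form a Martin-L\"of test relative to $0'$. Given a 2-random $X$, fix $k$ with $X \notin \mathcal{U}_k$.

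The run on $X$ never holds forever, so $C_0,C_1 \leq_T X$. By \eqref{eq:dom} with $\xi$ empty, a test relative to $0'$ which covers $C_i$ pulls back to one which covers $X$. Hence each $C_i$ is 2-random. Suppose that $D_i = \Phi_{e_i}(C_i)$ is total and noncomputable for both $i$.

We show by induction on $n$ that the run receives $q = \la e_0,e_1,n \ra$. Suppose it does not. As $X \notin \mathcal{L}_q$, the run never tosses for the last round of $q$. By the induction hypothesis and the totality of the $D_i$, it is eligible for $q$ at every sufficiently late stage at which it makes move (b). There are infinitely many such stages, and by Lemma \ref{lem:rounds} the run tosses only finitely often for requirements $q' < q$. So it does toss for the last round of $q$, a contradiction.

Let $r_n$ be the round in which the run receives $\la e_0,e_1,n \ra$. We compute the sequence $r_n$ from $D_0 \oplus D_1$, taking $r_0$ as given. Suppose $n > 0$ and $r_{n-1}$ is known. Applying the hashes of that round to $D_0$ and $D_1$ gives the keys $a_0,a_1$ which the run recorded. We claim that $r_n$ is the first round of $q = \la e_0,e_1,n \ra$ to accept $D_0,D_1$ with these keys. It does accept, by the choice of the target. When the run tossed for $r_n$, it had received $q^-$ but not $q$, and each $\Phi_{e_i}(\sigma_i)$ was at least as long as every string in the domain of a hash of an earlier round of $q$. If an earlier round accepted $D_0,D_1$, it would therefore accept $\Phi_{e_0}(\sigma_0),\Phi_{e_1}(\sigma_1)$, and the run would be fooled. This proves the claim.

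Finally, the sum of the two shares obtained from $D_0$ and $D_1$ in round $r_n$ is $X \restrict n$. Hence $X \leq_T D_0 \oplus D_1$.
\end{proof}

\begin{cor}
\label{cor:random}
Every 2-random degree has a hereditary splitting.
\end{cor}

\begin{proof}
It remains to see that $C_i <_T X$ in Theorem \ref{thm:random}. Suppose $C_0 \equiv_T X$, and let $D$ consist of the even bits of $C_1$. Then $D$ is noncomputable and lies below both $C_0$ and $C_1$, so $D \equiv_T D \oplus D \equiv_T X \geq_T C_1$. But the even bits of a Martin-L\"of random set do not compute its odd bits. The case of $C_1$ is symmetric.
\end{proof}

\section{Generic degrees}
\label{sec:generic}

We next isolate a property which excludes hereditary splittings, and we show that 2-generic sets have it.

\begin{defn}
A noncomputable set $A$ is \textbf{flexible} if for all noncomputable $C_0,C_1 \leq_T A$ there are $E_0 \leq_T C_0$ and $E_1 \leq_T C_1$ such that $E_0 \oplus E_1$ is 1-generic.
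\end{defn}

Every noncomputable set below a flexible set is flexible, and every flexible set computes a 1-generic set.

\begin{lem}
\label{lem:flex}
If $A$ is flexible, then no degree below that of $A$ has a hereditary splitting.
\end{lem}

\begin{proof}
Let $C_0,C_1 \leq_T B \leq_T A$ with $C_0,C_1$ noncomputable, and take $E_0,E_1$ as in the definition. Write $E_0 = D \oplus D'$. If a 1-generic set is divided along a computable partition of $\omega$ into two infinite pieces, then neither part computes the other (see \cite{joc}). So $D \leq_T C_0$ and $E_1 \leq_T C_1$ are noncomputable, while $D \oplus E_1$ does not compute $D'$. Since $D' \leq_T B$, it does not compute $B$.
\end{proof}

Let $W_j$, $j \in \omega$, list the c.e.~sets of pairs of strings. A pair $(E_0,E_1)$ of finite or infinite sequences \textbf{decides} $W_j$ if it extends either a member of $W_j$ or a pair of strings with no extension in $W_j$. If it decides every $W_j$, then both sequences are infinite and $E_0 \oplus E_1$ is 1-generic.

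The next proof is a two-coordinate version of the method by which Jockusch \cite{joc}, following Martin, found generic sets below the noncomputable predecessors of a 2-generic.

\begin{thm}
\label{thm:generic}
Every 2-generic set is flexible.
\end{thm}

\begin{proof}
Let $G$ be 2-generic and let $C_i = \Psi_i(G)$ be total and noncomputable. Every initial segment of $G$ has two extensions with incomparable $\Psi_i$ values, since otherwise $C_i$ would be computable. The strings lacking such extensions form a $\Pi^0_1$ set. So there is $\zeta \sqsubseteq G$ such that every string extending $\zeta$ has such extensions, for both $i$. All arguments of $\Psi_i$ below extend $\zeta$.

Call a finite list of strings \textbf{separated} if, for each $i$, their $\Psi_i$ values are pairwise incomparable. Any string has extensions with arbitrarily long $\Psi_i$ values. Given two strings, possibly equal, we can split $\Psi_i$ above the first and extend the second until its value is longer than both values of the splitting. It is then incomparable with one of them. Repeating this, we can effectively extend the members of any finite list to obtain a separated list whose values are as long as we wish.

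We enumerate functionals $\Gamma_i$ by axioms $(\gamma,\delta)$, meaning that $\Gamma_i(\gamma) \sqsupseteq \delta$, and we write $\pi(\tau) = (\Gamma_0(\Psi_0(\tau)),\Gamma_1(\Psi_1(\tau)))$. At each stage, finitely many strings $\tau$ have been declared \textbf{bases}. Each has a fixed pair $p_{\tau}$ and a movable \textbf{tip} $\tau^* \sqsupseteq \tau$. We maintain three conditions: the tips are separated, $\pi(\tau) = \pi(\tau^*) = p_{\tau}$, and no axiom for $\Gamma_i$ has a first coordinate properly extending $\Psi_i(\tau^*)$. These conditions survive if a tip is extended. We perform all tasks of the following two kinds, one per stage.
\begin{enumerate}
\item Given $\alpha \sqsupseteq \zeta$, extend $\alpha$ and the tips to a separated list in which the extension $\tau$ of $\alpha$ has values longer than the first coordinates of all existing axioms. Declare $\tau$ a base, with $\tau^* = \tau$ and $p_{\tau} = \pi(\tau)$.
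\item Given a base $\tau$ and $(\delta_0,\delta_1) \sqsupseteq p_{\tau}$, find a separated pair $\tau',\tau''$ of extensions of $\tau^*$. Move the tip to $\tau'$ and enumerate $(\Psi_i(\tau''),\delta_i)$ into $\Gamma_i$ for both $i$.
\end{enumerate}
The conditions on the old tip make the new axioms consistent with the earlier ones. The conditions are preserved, because $\Psi_i(\tau'')$ is incomparable with the $\Psi_i$ value of every tip after the move.

The bases form a c.e.~set which is dense above $\zeta$, so $G$ has arbitrarily long initial segments which are bases. Let $E_i = \Gamma_i(C_i)$ and fix $j$. The set of $\alpha$ for which $\pi(\alpha)$ eventually extends a member of $W_j$ is c.e. If $G$ has an initial segment in this set, then $(E_0,E_1)$ decides $W_j$. Otherwise some base $\tau \sqsubseteq G$ has no extension in it. By the tasks of the second kind, $p_{\tau}$ has no extension in $W_j$. As $p_{\tau} \sqsubseteq (E_0,E_1)$, the pair again decides $W_j$.
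\end{proof}

The second part of Theorem \ref{thm:main} follows from Lemma \ref{lem:flex} and Theorem \ref{thm:generic}.

\section{Degrees below a random degree}
\label{sec:below}

By Corollary \ref{cor:random} and Lemma \ref{lem:flex}, no 2-random set is flexible. We now show that flexible sets can nevertheless be produced from random ones.

\begin{thm}
\label{thm:below}
Almost every set computes a flexible set.
\end{thm}

The run on $X$ builds an initial segment $\alpha$ of a set $A$. Given functionals $\Psi_0$ and $\Psi_1$, we would like to imitate the proof of Theorem \ref{thm:generic}. We reserve an extension of $\alpha$ above whose $\Psi_i$ values the functionals $\Gamma_i$ are left undefined, and a small fraction of the runs hold. If $W_j$ offers a suitable pair, we define the $\Gamma_i$ accordingly and the holding runs move to the reserved extension.

There are two obstacles. First, splittings need not exist above every string, and those which do exist may appear only after the $\Gamma_i$ have been defined there for the sake of other runs. We therefore make reservations in global rounds, each of which waits for half of the runs in a given cylinder. Second, a reservation which is never used obstructs every run whose $\Psi_i$ value enters it, and there may be many such runs. So we reserve many extensions at once and abandon those which attract too much measure.

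A \textbf{strategy} is a triple $v = \la e_0,e_1,\zeta \ra$, where $\zeta$ is a string. When $v$ is understood, we write $\Psi_i$ for $\Phi_{e_i}$. Each strategy has rounds $1,2,\ldots$, which open and close in order. When round $r$ closes, it specifies a length $\ell_r > \ell_{r-1}$, where $\ell_0 = 0$, and for each $i$ a finite set of strings of length $\ell_r$, called \textbf{$i$-gates}. A gate may later be given a permanent \textbf{label}, which is a binary string. These data define the functionals $\Gamma_i$ of the strategy. To compute $\Gamma_i(Y)$, consider $r = 1,2,\ldots$ in turn. Wait for round $r$ to close, and if $Y \restrict \ell_r$ is an $i$-gate, wait for its label and append the label to the output.

We first describe the runs. Initially $\alpha$ is empty. Fix a computable sequence $v(c)$ in which every strategy occurs infinitely often. At each stage, after the global part has acted, a run which is not holding makes a \textbf{free move}. In its $c^{\text{th}}$ free move, it appends a fresh bit to $\alpha$ and considers $v = v(c)$, with open round $r$. Let $\xi$ be the part of $X$ read so far. The run is \textbf{ready} if
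\begin{enumerate}
\item $\zeta \sqsubseteq \xi$ and the run has not tossed for this round; and
\item for both $i$, $|\Psi_i(\alpha)| \geq \ell_{r-1}$ and every $i$-gate which is an initial segment of $\Psi_i(\alpha)$ has a label.
\end{enumerate}
If the run is ready, we call $\xi$ a \textbf{node} of round $r$. Let $\alpha_{\xi}$ be the current $\alpha$, and let $p_{\xi} = (p_0,p_1)$, where $p_i$ is the concatenation of the labels in (2). A number $j$ is \textbf{available} if the run has not won $(v,j)$ and every earlier served node $\xi'$ of $v$ on this run with $j_{\xi'} = j$ has been answered. (The terms ``won'', ``served'' and ``answered'' are defined below.) Let $j_{\xi}$ be the least available number. The run tosses a coin with probability $2^{-v-j_{\xi}-3}$ of heads, and on heads it begins to \textbf{hold} at $\xi$. We also set
\[
\theta_{\xi} = 2^{-j_{\xi}-4}\mu(\xi), \qquad
n_{\xi} = \text{the least } n \text{ such that } \theta_{\xi} \sum_{m=1}^{n} \frac{1}{m} > 2.
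\]

At stage $s$, the global part does two things for each $v \leq s$. First, it tries to close the open round $r$. Among objects with code at most $s$, it searches for
\begin{enumerate}
\item a finite set $Z_r$ of nodes of round $r$ which have already appeared, with $\mu([Z_r]) \geq \mu(\zeta)/2$;
\item a length $\ell_r > \ell_{r-1}$; and
\item for each $\xi \in Z_r$, a list of $n_{\xi}$ extensions of $\alpha_{\xi}$, called the \textbf{options} of $\xi$.
\end{enumerate}
It requires that for each $i$, as $\tau$ ranges over all of these lists, the strings $\Psi_i(\tau) \restrict \ell_r$ have length $\ell_r$ and are pairwise distinct. If the search succeeds, the round closes and these strings are its $i$-gates. The members of $Z_r$ are then \textbf{served}, and the runs holding at the other nodes of the round stop holding. An option is \textbf{live} until its two gates are labeled. Its \textbf{weight} is the sum over $i$ of the measure of all runs for which the current $\Psi_i(\alpha)$ extends its $i$-gate.

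Second, the global part considers each served node $\xi$ of $v$ which has not been answered. Write $p_{\xi} = (p_0,p_1)$.
\begin{enumerate}
\item[(a)] If some pair $(p_0\delta_0,p_1\delta_1)$ has appeared in $W_{j_{\xi}}$, take the first live option $\tau$ of $\xi$ and label its $i$-gate with $\delta_i$. Label the gates of the other live options of $\xi$ with the empty string. The node is now \textbf{answered}. The runs holding at $\xi$ set $\alpha = \tau$, \textbf{win} $(v,j_{\xi})$ and stop holding.
\item[(b)] Otherwise, as long as the live options of $\xi$ have total weight greater than $\theta_{\xi}$, \textbf{discard} a heaviest one by labeling its gates with the empty string.
\end{enumerate}
This ends the construction. Let $A = A(X)$ be the union of the values of $\alpha$. It is infinite and computable from $X$ unless the run holds forever. The next lemma shows that (a) can always be carried out.

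\begin{lem}
\label{lem:live}
A served node has a live option for as long as it is not answered.
\end{lem}

\begin{proof}
For each $i$, the $i$-gates of $\xi$ are distinct and have the same length. So the weights of all options of $\xi$, live or not, sum to at most $2$ at every stage. Weights never decrease. An option which is discarded when $m$ options are live has weight greater than $\theta_{\xi}/m$. If all $n_{\xi}$ options were discarded, their total weight would exceed $2$.
\end{proof}

Say that $X$ is \textbf{blocked} for $v$ if, for some $i$, $\Psi_i(A)$ extends an $i$-gate of $v$ which is never labeled.

\begin{lem}
\label{lem:loss}
The runs which hold forever have measure at most $1/2$. For each $v = \la e_0,e_1,\zeta \ra$, the sets blocked for $v$ have measure at most $\mu(\zeta)/8$.
\end{lem}

\begin{proof}
Call a node \textbf{fatal} if its round never closes, or if it is served and never answered. Fix $v$ and $j$, and consider the fatal nodes $\xi$ of $v$ with $j_{\xi} = j$. After passing such a node, a run either never tosses for $v$ again or never again finds $j$ available for $v$. So these nodes are pairwise incomparable, and they all extend $\zeta$.

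A run can hold forever only at a fatal node. Hence such runs have measure at most $\sum_{v,j} 2^{-v-j-3} = 1/2$.

A gate which is never labeled belongs to a served fatal node $\xi$. The set of live options of $\xi$ is eventually constant, and by (b) their total weight is at most $\theta_{\xi}$ in the limit. So the sets blocked for $v$ have measure at most $\sum_j 2^{-j-4}\mu(\zeta) = \mu(\zeta)/8$.
\end{proof}

\begin{lem}
\label{lem:decide}
Fix $v$. For almost every $X$ which extends infinitely many served nodes of $v$, the set $\Gamma_0(\Psi_0(A)) \oplus \Gamma_1(\Psi_1(A))$ is 1-generic.
\end{lem}

\begin{proof}
Let $S_j$ be the set of served nodes $\xi$ of $v$ with $j_{\xi} = j$. A run which holds at a member of $S_j$ either holds forever or wins $(v,j)$, so it meets no further member of $S_j$. The events of holding at the various members of $S_j$ are therefore disjoint, and $\sum_{\xi \in S_j} 2^{-v-j-3}\mu(\xi) \leq 1$. By the Borel--Cantelli lemma, almost every $X$ extends only finitely many members of each $S_j$.

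Take such an $X$ which extends infinitely many served nodes of $v$. By the definition of readiness, both $\Psi_i(A)$ are total. Let $E_i = \Gamma_i(\Psi_i(A))$, and notice that $p_{\xi} \sqsubseteq (E_0,E_1)$ for every node $\xi \sqsubseteq X$ of $v$. We show that $(E_0,E_1)$ decides each $W_j$.

Suppose first that the run wins $(v,j)$ at a node $\xi$ of round $r$, through the option $\tau$. Then $\tau \sqsubseteq A$. The gates of earlier rounds along $\Psi_i(\tau)$ are those along $\Psi_i(\alpha_{\xi})$, and the gate of round $r$ along $\Psi_i(\tau)$ has label $\delta_i$. So $(E_0,E_1)$ extends $(p_0\delta_0,p_1\delta_1) \in W_j$.

Suppose next that some $\xi \sqsubseteq X$ in $S_j$ is never answered. Then $p_{\xi}$ has no extension in $W_j$, and again $W_j$ is decided.

If neither case holds, then $j$ is available at every sufficiently late node of $v$ along $X$, since $X$ extends only finitely many members of $S_j$. All sufficiently late served nodes along $X$ then lie in $S_0 \cup \cdots \cup S_j$, contrary to the choice of $X$.
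\end{proof}

\begin{lem}
\label{lem:null}
Fix $e_0$ and $e_1$. Let $\mathcal{Y}$ be the class of all $X$ such that $A$ is infinite, both $C_i = \Phi_{e_i}(A)$ are total and noncomputable, and there are no $E_i \leq_T C_i$ with $E_0 \oplus E_1$ 1-generic. Then $\mu(\mathcal{Y}) = 0$.
\end{lem}

\begin{proof}
The class $\mathcal{Y}$ is Borel. If it is not null, then by the Lebesgue density theorem there is a string $\zeta$ with $\mu(\mathcal{Y} \mid \zeta) > 7/8$. Let $v = \la e_0,e_1,\zeta \ra$, and let $\mathcal{Y}'$ consist of the members of $\mathcal{Y} \cap [\zeta]$ which are not blocked for $v$. By Lemma \ref{lem:loss}, $\mu(\mathcal{Y}') > 3\mu(\zeta)/4$.

We claim that every round of $v$ closes. Suppose round $r$ stays open forever. The run on any $X \in \mathcal{Y}'$ makes infinitely many free moves, its $C_i$ are total, and the finitely many gates along them are eventually labeled. So $X$ extends a node of round $r$. Hence there is a finite set $Z$ of nodes of round $r$ such that $\mu([Z]) \geq \mu(\zeta)/2$ and $\mu(\mathcal{Y}' \cap [\xi]) > 0$ for each $\xi \in Z$.

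By Theorem \ref{thm:sacks}, each value of $C_0$ or of $C_1$ is taken on only a null subset of $\mathcal{Y}'$. We can therefore choose $n_{\xi}$ members of $\mathcal{Y}' \cap [\xi]$ for each $\xi \in Z$, one at a time, so that all of the resulting sets $C_0$ are distinct and all of the resulting sets $C_1$ are distinct. Take $\ell_r > \ell_{r-1}$ large enough to witness these differences. Sufficiently long initial segments of the corresponding sets $A$ can then be used as options. So the search succeeds and round $r$ closes, which proves the claim.

Each $[Z_r]$ is a subset of $[\zeta]$ of measure at least $\mu(\zeta)/2$. So the class of $X \in [\zeta]$ lying in infinitely many $[Z_r]$ also has measure at least $\mu(\zeta)/2$, and it meets $\mathcal{Y}'$ in a class of positive measure. By Lemma \ref{lem:decide}, some $X$ in this intersection makes $\Gamma_0(C_0) \oplus \Gamma_1(C_1)$ 1-generic. This contradicts $X \in \mathcal{Y}$.
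\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:below}]
By Lemma \ref{lem:loss}, $A$ is infinite with probability at least $1/2$. Each free move appends a fresh bit at a position determined by the earlier history. So for any fixed sequence $Y$, the probability that a run makes $c$ free moves and appends the correct bit of $Y$ in each is at most $2^{-c}$. Hence the $X$ for which $A$ is infinite and computable form a null class.

Applying Lemma \ref{lem:null} to all pairs $e_0,e_1$, we see that $A$ is flexible for almost every $X$ for which it is infinite. The sets which compute a flexible set form a Borel class which is closed under finite changes and has positive measure. By Kolmogorov's zero-one law, it has measure $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part is Corollary \ref{cor:random}, and the second was proved in Section \ref{sec:generic}. By Theorem \ref{thm:below}, almost every set computes a flexible set $A$. Let $\dg{a}$ be the degree of a 1-generic set computable from $A$. By Lemma \ref{lem:flex}, no degree $\leq \dg{a}$ has a hereditary splitting.
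\end{proof}

\end{document}
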